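\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Ok}{\mathcal O}
\newcommand{\dbar}{\bar\partial}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\re}{Re}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Duality on an analytic variety]{A short proof of the duality theorem\\
on an analytic variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"ark\"ang proved that the annihilator of the Coleff--Herrera product $\mu^f$
of a complete intersection $f$ on a singular variety $Z$ is the ideal $(f)$,
provided that $\{f=0\}$ meets the singularity subvarieties of $Z$ in high enough
codimension. We give a short proof that assumes no earlier duality theorem and
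uses no residue current other than $\mu^f$. A sum over the fibres of a finite
map shows that the Jacobian ideal of $Z$ always multiplies $\ann\mu^f$ into
$(f)$. A depth count shows that, under L\"ark\"ang's hypothesis, the Jacobian
ideal can be cancelled.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $(Z,0)\subseteq(\C^n,0)$ be a germ of a reduced analytic variety of pure
dimension $d$. Put
\[
 c=n-d,\qquad R=\Ok_{\C^n,0},\qquad A=\Ok_{Z,0}=R/\mathcal J_Z .
\]
Codimensions are those of germs at $0$ and are measured in $Z$. The empty germ
has infinite codimension.

Let $f_1,\dots,f_p\in A$ vanish at $0$ and define a \emph{complete
intersection}, meaning that $V=Z\cap\{f_1=\dots=f_p=0\}$ has codimension $p$.
Write $(f)$ for the ideal that they generate in $A$. The Coleff--Herrera product
is the current on $Z$ given on test forms $\varphi$ by
\begin{equation}\label{def}
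 \langle\mu^f,\varphi\rangle=
 \int_Z\frac{\dbar|f_p|^{2\lambda}\wedge\dots\wedge\dbar|f_1|^{2\lambda}}
 {f_p\cdots f_1}\wedge\varphi\,\bigg|_{\lambda=0},
\end{equation}
where the integral is continued analytically from $\re\lambda\gg0$. This agrees
with the original definition of Coleff and Herrera; see \cite{LS}. Let
$\ann\mu^f=\{g\in A: g\mu^f=0\}$. A basic rule of their calculus
\cite[Theorem~1.7.7]{CH}, valid for every complete intersection on every $Z$, is
\begin{equation}\label{easy}
 f_j\,\mu^f=0\qquad(j=1,\dots,p).
\end{equation}
Thus $(f)\subseteq\ann\mu^f$. The problem is the reverse inclusion, which can
fail when $Z$ is singular.

Take a finite free resolution of $A$ over $R$, with maps
$\psi_j\colon E_j\to E_{j-1}$. Put $Z^0=Z_\sing$. For $k\ge1$, let $Z^k$ be the
set where $\psi_{c+k}$ has less than its generic rank.

\begin{theorem}[L\"ark\"ang \cite{L}]
If
\begin{equation}\label{H}\tag{H}
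 \codim(Z^k\cap V)\ge k+p+1\qquad\text{for all }k\ge0,
\end{equation}
then $\ann\mu^f=(f)$.
\end{theorem}

\subsection*{Previous work}
For smooth $Z$ this is the duality theorem of Dickenstein--Sessa \cite{DS} and
Passare \cite{P}; see \cite{A09} for a short proof of that case by the calculus
of residue currents. For singular $Z$, the only proof we know of is the one in
\cite[\S4]{L}. It is an induction over the components of a product of currents
$R^f\wedge R^Z$, and it rests on:
\begin{itemize}
\item the Andersson--Wulcan current $R^Z$ of a free resolution \cite{AW07};
\item the relation between $R^Z$ and the integration current $[Z]$ \cite{AS};
\item the equality of $\mu^f$ with the Bochner--Martinelli current $R^f$, due to
Passare--Tsikh--Yger \cite{PTY} and extended to singular spaces in \cite{Lw};
\item the dimension principle for pseudomeromorphic currents \cite{AW10};
\item Andersson's duality theorem for products of residue currents \cite{A10}.
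\end{itemize}
The later paper \cite{L15} obtains duality on arbitrary varieties by developing
this machinery further, but for a different current.

\subsection*{What is new}
We prove the theorem as stated, without any of these five results and without
assuming the smooth case. From residue theory we take only the definition
\eqref{def} and the rule \eqref{easy}, both of which are also taken as known in
\cite{L}. The inclusion $\ann\mu^f\subseteq(f)$ is proved directly from
\eqref{def}, by two independent lemmas.

A \emph{Jacobian minor} of $Z$ is a $c\times c$ minor of the matrix
$(\partial h_i/\partial z_j)$ for some $h_1,\dots,h_c\in\mathcal J_Z$; it is $1$
if $c=0$. By the Jacobian criterion, the common zero set of these minors in $Z$
is $Z_\sing$.

\begin{lemma}\label{trace}
If $g\mu^f=0$, then $\delta g\in(f)$ for every Jacobian minor $\delta$ of $Z$.
\end{lemma}

\begin{lemma}\label{depth}
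If \eqref{H} holds, then no associated prime of $A/(f)$ has its zero set
contained in $Z_\sing$.
\end{lemma}

\begin{proof}[Proof of the theorem]
By \eqref{easy}, $(f)\subseteq\ann\mu^f$. Suppose that $g\mu^f=0$ and
$g\notin(f)$. The ideal $\{a\in A: ag\in(f)\}$ is the annihilator of a nonzero
element of $A/(f)$, so it lies in an associated prime $P$ of $A/(f)$. By
Lemma~\ref{trace}, $P$ contains every Jacobian minor. Hence the zero set of $P$
lies in $Z_\sing$, which contradicts Lemma~\ref{depth}.
\end{proof}

Lemma~\ref{trace} does not require \eqref{H}. It therefore also bounds the
failure of duality on an arbitrary $Z$, uniformly in $f$. To our knowledge this
statement is new.

The tools are classical. The trace of a holomorphic form goes back to Abel; see
\cite{G}. The determinant $\Delta$ below is the one in Kronecker's interpolation
formula and Weil's integral formula, and it underlies the treatments of local
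duality in \cite{SS,T}. The use of the Jacobian ideal as a universal multiplier
is in the spirit of Lipman--Sathaye \cite{LiS}. The relation between the sets
$Z^k$ and depth is standard, and is used in \cite[\S8]{L} to construct
counterexamples.

\section{Proof of Lemma \ref{trace}}

After renumbering the coordinates,
$\delta=\det(\partial h_i/\partial z_{d+j})_{1\le i,j\le c}$ with
$h_i\in\mathcal J_Z$. Since $\dim V=d-p$, we can choose linear forms
$f_{p+1},\dots,f_d$ so that $0$ is an isolated zero of $F=(f_1,\dots,f_d)$ on
$Z$. Represent all germs on a ball $W\subseteq\C^n$ about $0$, so small that
$h=0$ and $g\mu^f=0$ on $Z\cap W$.

By the local parametrization theorem (\cite[\S3]{Ch}, applied to the graph of
$F|_Z$), there are an open neighbourhood $U\Subset Z\cap W$ of $0$ and a
polydisc $D\subseteq\C^d$ such that $F\colon U\to D$ is a branched covering.
That is, it is proper, and there is a nowhere dense analytic set $B\subset D$
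such that $U'=U\setminus F^{-1}(B)$ is smooth, dense and of full measure in $U$,
and $F\colon U'\to D\setminus B$ is a locally biholomorphic covering with a
finite number $m$ of sheets.

Put $G=(F,h)\colon W\to\C^n$. For $\zeta,z\in W$ let
$H(\zeta,z)=\int_0^1G'(z+t(\zeta-z))\,dt$. This holomorphic $n\times n$ matrix
satisfies
\begin{equation}\label{hefer}
 G(\zeta)-G(z)=H(\zeta,z)(\zeta-z),\qquad H(z,z)=G'(z).
\end{equation}
Set
\[
 \Delta=\det H,\qquad
 \omega_z=\Delta(\zeta,z)\,d\zeta_1\wedge\dots\wedge d\zeta_d,\qquad
 dF=df_1\wedge\dots\wedge df_d .
\]
On $U'$ the forms $\omega_z$ and $dF$ are holomorphic of top degree and $dF$ has
no zeros, so their quotient is a function. Define the holomorphic function
\[
 T(w,z)=\sum_{\zeta\in U,\ F(\zeta)=w} g(\zeta)\,\frac{\omega_z}{dF}(\zeta),
 \qquad (w,z)\in(D\setminus B)\times W .
\]
We claim that
\begin{enumerate}
\item[(a)] $T$ extends holomorphically to $D\times W$;
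\item[(b)] $T(w,z)=0$ when $w_1=\dots=w_p=0$;
\item[(c)] $T(F(z),z)=\delta(z)g(z)$ for $z\in U$.
\end{enumerate}
These imply the lemma. Indeed, by (a) and (b), $T=\sum_{j\le p}w_jT_j$ with
$T_j$ holomorphic near $(0,0)$. Then (c) gives
\[
 \delta(z)g(z)=\sum_{j=1}^p f_j(z)\,T_j(F(z),z)\qquad\text{for $z\in Z$ near $0$.}
\]

\subsection*{Proof of (a)}
The Cauchy--Schwarz inequality and the substitution $w=F(\zeta)$ give
\[
 \int_{D\setminus B}|T(w,z)|^2\,|dw\wedge d\bar w|
 \le m\int_{U'}|g|^2\,|\omega_z\wedge\overline{\omega_z}| .
\]
The right side is locally bounded in $z$, because analytic sets have locally
finite volume \cite[III.2]{D}. So $T\in L^2_{\mathrm{loc}}(D\times W)$. A
holomorphic $L^2$ function extends across a nowhere dense analytic set
\cite[VIII.7]{D}, here $B\times W$.

\subsection*{Proof of (b)}
Fix $z\in W$ and $\chi\in C_c^\infty(D)$. Since $F\colon U\to D$ is proper,
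\[
 \varphi=\omega_z\wedge F^*(\chi\,d\bar w_{p+1}\wedge\dots\wedge d\bar w_d)
\]
is a test form on $U$. Substituting $w=F(\zeta)$ in \eqref{def} for
$\re\lambda\gg0$, and then integrating by parts, we get
\begin{align*}
 0=\langle\mu^f,g\varphi\rangle
 &=\pm\int_D\bigg(\prod_{j=1}^p\frac{\partial}{\partial\bar w_j}
     \frac{|w_j|^{2\lambda}}{w_j}\bigg)\chi T\,dw\wedge d\bar w\,\bigg|_{\lambda=0}\\
 &=\pm\int_D\frac{|w_1\cdots w_p|^{2\lambda}}{w_1\cdots w_p}\,
     \frac{\partial^p(\chi T)}{\partial\bar w_1\cdots\partial\bar w_p}
     \,dw\wedge d\bar w\,\bigg|_{\lambda=0}.
\end{align*}
The last integral is holomorphic for $\re\lambda>-1/2$, so we may simply put
$\lambda=0$. By the Cauchy--Pompeiu formula in each of $w_1,\dots,w_p$, the
result is a nonzero constant times the integral of $\chi\,T(\cdot,z)$ over
$\{w_1=\dots=w_p=0\}$ (its value at $0$, if $p=d$). As $\chi$ is arbitrary, (b)
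follows.

\subsection*{Proof of (c)}
By continuity we may assume that $z\in U'$. If $\zeta\in U$ and $F(\zeta)=F(z)$,
then $G(\zeta)=G(z)$, because $h$ vanishes on $Z$. By \eqref{hefer}, either
$\zeta=z$ or $\Delta(\zeta,z)=0$. So only the term $\zeta=z$ contributes to
$T(F(z),z)$. If $v=(v_1,\dots,v_d)$ is a basis of the tangent space of $Z$ at
$z$, this gives
\[
 T(F(z),z)=g(z)\,
 \frac{\det G'(z)\cdot(d\zeta_1\wedge\dots\wedge d\zeta_d)(v)}{dF(v)} .
\]
The numerator is $\det(G'(z)N)$, where $N$ is the matrix whose columns are
$v_1,\dots,v_d$ and the last $c$ standard basis vectors. Since $dh_i(v_j)=0$,
the matrix $G'(z)N$ is block triangular, with determinant $dF(v)\,\delta(z)$.
This proves (c), and with it Lemma~\ref{trace}. \qed

\section{Proof of Lemma \ref{depth}}

We use three textbook facts about a Noetherian local ring $S$.
\begin{enumerate}
\item[(i)] If $S$ is regular and $M\ne0$ is a finitely generated $S$-module,
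then the depth and the projective dimension of $M$ add up to $\dim S$
(Auslander--Buchsbaum, \cite[1.3.3 and 2.2.7]{BH}).
\item[(ii)] If $f_1,\dots,f_p$ are nonunits and $\depth S_P\ge p$ for every
prime $P\supseteq(f)$, then $f$ is a regular sequence
\cite[1.2.10(a) and 1.6.19]{BH}.
\item[(iii)] If $f_1,\dots,f_p$ is a regular sequence and $P\supseteq(f)$ is
prime, then $\depth\,(S/(f))_P=\depth S_P-p$ \cite[1.1.3 and 1.2.10(d)]{BH}.
\end{enumerate}

Let $P\supseteq(f)$ be a prime of $A$. Its zero set is an irreducible germ
$Y\subseteq V$, of some codimension $e\ge p$. We claim that
\begin{equation}\label{count}
 \depth A_P\ge p,\quad\text{with strict inequality if }Y\subseteq Z_\sing .
\end{equation}
Let $Q$ be the preimage of $P$ in $R$. Then $R_Q$ is regular of dimension $c+e$.
Write the projective dimension of $A_P$ over $R_Q$ as $c+k$. By (i),
\[
 \depth A_P=e-k .
\]

If $k\le0$, then $\depth A_P\ge e\ge p$. If moreover $Y\subseteq Z_\sing=Z^0$,
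then $e\ge p+1$ by \eqref{H}.

If $k\ge1$, then $Y\subseteq Z^k$. Otherwise some minor of $\psi_{c+k}$, of size
equal to the generic rank, would be a unit in $R_Q$. The cokernel of
$\psi_{c+k}$ would then be free over $R_Q$, and $A_P$ would have a free
resolution of length $c+k-1$. So \eqref{H} gives $e\ge k+p+1$, that is,
$\depth A_P\ge p+1$. This proves \eqref{count}.

By \eqref{count} and (ii), $f_1,\dots,f_p$ is a regular sequence in $A$. If $P$
is an associated prime of $A/(f)$, then $(A/(f))_P$ has depth $0$, so
$\depth A_P=p$ by (iii). By \eqref{count}, $Y\not\subseteq Z_\sing$. \qed

\begin{remark}
A reader who grants the smooth duality theorem \cite{DS,P} can skip Section~2.
If $g\mu^f=0$, that theorem shows that the section $g$ of the coherent sheaf
$\Ok_Z/(f)$ vanishes on $Z_\reg$. Its support, which is the zero set of
$\{a\in A:ag\in(f)\}$, therefore lies in $Z_\sing$. This is the only consequence
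of Lemma~\ref{trace} used in the proof of the theorem.
\end{remark}

\end{document}
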